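# Facets and Chvátal rank of circular covering and packing polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi, Nasini, Tolomei and Torres proved that the set covering polyhedron of a circular matrix, and hence the dominating set polyhedron of a circular interval graph, is described by inequalities coming from circulant minors. Their system is redundant in general. We determine exactly which inequalities define facets. We do this for every circular matrix and every constant right-hand side, and for packing as well as covering. We then prove that, with right-hand side 1, the worst-case Chvátal rank of these polyhedra is $\Theta(\log\log n)$. In particular, the clique relaxation of the stable set polytope has unbounded Chvátal rank on webs, and hence on quasi-line graphs.

## 1. Introduction

A 0/1 matrix $A$ with columns indexed by $\mathbb Z_n$ is *circular* if each row is the incidence vector of a circular interval with between $2$ and $n-1$ elements. We identify rows with these intervals. Except in Section 7, we assume that no row contains another. This loses nothing when the right-hand side is constant. The circulant $C_n^k$ has as rows all intervals of length $k$. Write $x(S)=\sum_{j\in S}x_j$ and $u=u(x)=x(\mathbb Z_n)$.

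We treat covering ($\varepsilon=1$) and packing ($\varepsilon=-1$) together. For packing we assume that $A$ has no zero column. For an integer $\alpha\ge1$ put
$$Q=\{x\ge0:\ \varepsilon(x(R)-1)\ge0\text{ for all rows }R\},\qquad P_\alpha=\operatorname{conv}(\alpha Q\cap\mathbb Z^n).$$
The polyhedron $P_\alpha$ is full-dimensional. A facet is *trivial* if it is defined by a constraint of $\alpha Q$, or equivalently if its inequality is valid for $\alpha Q$. For circular interval graphs, covering models dominating sets and $\{\alpha\}$-dominating functions, and packing models stable sets.

### Previous results

**Covering.** Bianchi, Nasini, Tolomei and Torres [1] describe the integer hull of $\{x\ge0:Ax\ge b\}$ by inequalities attached to cycles of a digraph. For $b=\alpha\mathbf1$ they show that two consecutive coefficients suffice. Their final theorem says that, for $\alpha=1$, every nontrivial facet is the rank inequality or a row family inequality of a circulant minor $C_s^p$ with $\gcd(s,p)=1$. These minors are studied further in [2].

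This condition is necessary for a facet but not sufficient. For circulants, a sufficient condition is known for inequalities with coefficients 1 and 2 [3]. Tolomei and Torres [4] found a facet with coefficients 2 and 3, and asked for necessary and sufficient facet conditions for a closely related family.

**Packing.** A complete description is due to Eisenbrand, Oriolo, Stauffer and Ventura [5]. Stauffer [6] and Oriolo and Stauffer [7] relate the facets to circulant substructures. The facets with 0/1 coefficients are characterized in [8], and facets with arbitrarily large coefficients are constructed in [9].

**Chvátal rank.** Pêcher and Wagler [10] bound the rank of a clique family inequality by its largest coefficient, and refine this bound. Nasini, Torres, Kerivin and Wagler [11] give an upper bound for the covering inequalities and examples of rank greater than one.

To my knowledge, no characterization of all facets and no unbounded lower bound on the rank was known in either setting, even for circulants.

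### New results

For $Z\subseteq\mathbb Z_n$, let $\rho(Z)$ be the minimum (covering) or maximum (packing) of $u(x)$ over all $x\in Q$ that vanish on $Z$. Put $\rho(Z)=\infty$ if there is no such $x$. The function $\varepsilon\rho$ is nondecreasing in $Z$.

Call $W$ **critical** if $0<\rho(W)<\infty$ and $\rho(W-j)\ne\rho(W)$ for all $j\in W$. The empty set is critical. For critical $W$, let $O(W)$ be the set of columns outside $W$ that vanish in every optimal solution for $\rho(W)$. Define integers $s,p,\beta,r$ by
$$\rho(W)=s/p\ \text{ in lowest terms},\qquad \alpha s=p\beta+\varepsilon r,\qquad 0\le r<p.$$
With $t=\varepsilon(u-\beta)$, let $I(W)$ be the inequality
$$x(W)\ge r(1-t).$$
For covering it reads $ru+x(W)\ge r(\beta+1)$. For packing it reads $ru-x(W)\le r(\beta-1)$.

**Theorem 1.** *The map $W\mapsto I(W)$ is a bijection onto the nontrivial facets of $P_\alpha$ from the critical sets $W$ that have $r\neq0$ and satisfy at least one of the following:*

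*(a) $\varepsilon\alpha\,\rho(O(W))<\varepsilon\beta$;*

*(b) $\varepsilon\alpha\,\rho(W-j)\le\varepsilon\beta$ for every $j\in W$.*

*Each such $W$ comes from a circulant minor. That is, there is a set of $s$ columns such that deleting all other columns, and then the redundant rows, leaves $C_s^p$. The $s$ surviving rows can be chosen so that, in $A$, they cover each column of $W$ exactly $p+\varepsilon$ times and each other column $p$ or $p-\varepsilon$ times.*

Theorem 1 turns the final theorem of [1] into an exact characterization. It also extends that theorem to every $\alpha$ and to packing.

For covering, every constraint of $\alpha Q$ defines a facet. For a row $R$, use the points $\alpha(e_j+\mathbf 1-\mathbf 1_R)$ with $j\in R$ and the rays $e_i$ with $i\notin R$. For $x_j\ge0$, use $\alpha(\mathbf 1-e_j)$ and the rays $e_i$ with $i\ne j$. So Theorem 1 gives the unique minimal description of the covering polyhedron.

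For circulants the criterion is arithmetic. Consider a simple directed cycle on $\mathbb Z_n$ with $s\ge1$ long steps $v\to v+k$ and at least one short step $v\to v-\varepsilon$. Let $W$ be the set of $j$ such that the cycle takes a short step between $j-1$ and $j$. Put $p=(sk-\varepsilon|W|)/n$.

**Theorem 2.** *The nonempty critical sets of $C_n^k$ are exactly the sets $W$ obtained in this way with $p\ge1$. For these, $\rho(W)=s/p$ in lowest terms. If $r\ne0$, then $I(W)$ defines a facet of $P_\alpha$ if and only if*
$$\alpha|W|>rk,\qquad\text{or}\qquad \alpha|W|=rk\ \text{ and }\ r=\gcd(\alpha,\beta).$$

For example, the facet for $C_{59}^4$ found in [4] has $s=47$, $p=3$, $r=2$ and $|W|=11>8$.

Call an affine function *integral* if its coefficients and constant term are integers. The Chvátal closure $K'$ of a rational polyhedron $K$ is obtained by imposing $g\ge0$ for every integral $g$ with $\min_K g>-1$. Let $Q^{(i)}$ be the $i$-th closure of $Q$. The *rank* of $Q$ is the least $i$ with $Q^{(i)}=P_1$.

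**Theorem 3.** *For both covering and packing, the rank of $Q$ is at most $8\log_2\log_2n+8$. For infinitely many $n$ there is a circulant $C_n^k$ for which it is at least $\log_2\log_2n-5$. The covering examples are closed neighborhood matrices of webs (powers of cycles). The packing examples are maximal-clique matrices of webs.*

Section 7 adds an exact, though less structural, facet test for nonconstant right-hand sides.

## 2. Potentials and circuits

This section uses the change of variables of Bartholdi, Orlin and Ratliff [12], as do [1, 5].

Let $D$ be the digraph on $\mathbb Z_n$ with the following edges.

- Column $j$ is an edge from $j-1$ to $j$, with slack $\sigma_j=x_j$.
- Row $R=(l,h]$ is an edge from $l$ to $h$ if $\varepsilon=1$, and from $h$ to $l$ if $\varepsilon=-1$. Its slack is $\sigma_R=\varepsilon(x(R)-\alpha)$.

An edge is *tight* if its slack is zero.

We lift nodes, columns and rows periodically to $\mathbb Z$. The lifted rows are ordered in the same way by their left and right ends. The *potential* of $x$ is the function $y:\mathbb Z\to\mathbb R$ with $y(0)=0$ and $y(j)-y(j-1)=x_j$. It satisfies $y(j+n)=y(j)+u$.

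Changing $x$ with $u$ fixed amounts to adding an $n$-periodic function $\phi$ to $y$. This changes $\sigma_e$ by $\phi(\text{head of }e)-\phi(\text{tail of }e)$. Hence *$\sum_e\pi_e\sigma_e$ depends only on $u$ if and only if $\pi$ is a signed circulation in $D$.* A signed circulation is a positive combination of simple cycles that use edges with $\pi_e>0$ forward and edges with $\pi_e<0$ backward, and use no other edges. We call this a *conformal decomposition*.

The words *forward* and *backward* refer to the orientation of $D$. The words *rightward* (direction $+1$) and *leftward* (direction $-1$) refer to the lift.

Let $C$ be a closed walk whose lift has displacement $p_Cn$. We call $p_C$ its winding number. Let $s_C$ be the number of rightward rows of $C$ minus the number of leftward rows. Let $\sigma^+$ and $\sigma^-$ be the total slacks of its forward and backward steps. Summing potential differences gives
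$$\sigma^+-\sigma^-=p_Cu-\alpha s_C.\tag{1}$$

**Lemma 1.** *For every integer $\beta$, the slice $\alpha Q\cap\{u=\beta\}$ is an integral polytope, so it lies in $P_\alpha$. If the slice is nonempty and an integral function $g$ has minimum $\mu$ on it, then*
$$g=\mu+\sum_e\pi_e\sigma_e+q(u-\beta)$$
*for some integers $\pi_e\ge0$ and $q$.*

*Proof.* In the variables $y(1),\dots,y(n-1)$, the slice is given by a totally unimodular system with integer right-hand side. This gives integrality and an integer optimal dual solution $\pi$. The integral function $g-\mu-\sum\pi_e\sigma_e$ vanishes on the hyperplane $u=\beta$, so it is an integer multiple of $u-\beta$. ∎

A **circuit** is a simple cycle $\Gamma$ of $D$, not necessarily directed, that contains a row and traverses all its rows rightward. We use the following notation:

- $T$ is its set of rows, $s=|T|$, and $p$ is its winding number;
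- $W$ is the set of columns it traverses in direction $-\varepsilon$;
- $U$ is the set of columns it traverses in direction $\varepsilon$.

Identity (1) becomes
$$\sum_{R\in T}\mathbf 1_R=p\mathbf 1+\varepsilon(\mathbf 1_W-\mathbf 1_U),\tag{2}$$
$$x(W)-\varepsilon(\alpha s-pu)=\sum_{e\in T\cup U}\sigma_e.\tag{3}$$
The right side of (3) is nonnegative on $\alpha Q$. In particular, $\varepsilon\rho(W)\ge\varepsilon s/p$ when $p\ge1$.

**Lemma 2** (cf. [1, §7]). *Every circuit has $\gcd(s,p)=1$.*

*Proof.* List the lifts of the rows of $T$ in order as $R_i=(l_i,h_i]$, so that $R_{i+s}=R_i+n$. After $R_i$, the lifted circuit follows column edges from $h_i$ to some $l_{\psi(i)}$. Since $\Gamma$ is simple, these paths are pairwise disjoint intervals of nodes. Thus $\psi$ is an increasing bijection of $\mathbb Z$, hence a translation. From $\psi^s(i)=i+ps$ we get $\psi(i)=i+p$. Finally, $\psi$ is transitive modulo $s$. ∎

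**Lemma 3.** *If $0<\rho(Z)<\infty$, there is a circuit with $W\subseteq Z$, $p\geq 1$ and $s/p=\rho(Z)$. If a column $j\notin Z$ vanishes in all optimal solutions for $\rho(Z)$, the circuit can be chosen with $j\in U$.*

*Proof.* Take $\alpha=1$. By LP duality, $\varepsilon(u-\rho(Z))=\sum\pi_e\sigma_e$ with $\pi_e\ge0$ for all edges $e\notin Z$. By strict complementarity we may take $\pi_j>0$ when $j$ is given.

Decompose the nonzero circulation $\pi$ conformally. Its support is tight at an optimal solution, so (1) gives $s_C=p_C\,\rho(Z)$ for each cycle $C$. A simple cycle without rows has $s_C=0$ and $p_C=\pm1$, so none occurs. All rows are used forward, and all backward edges lie in $Z$. Hence each $C$, reversed if $\varepsilon=-1$, is a circuit as required. One of them uses $j$ forward and so has $j\in U$. ∎

We will also use the usual rounding step. For real $v,t$ and $0\le r\le p$,
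$$v\ge0,\quad v\ge r-pt,\quad t\notin(0,1)\quad\Longrightarrow\quad v\ge r(1-t).\tag{4}$$

## 3. Critical sets

The next lemma analyzes the familiar greedy scan for intervals.

**Lemma 4.** *If $0<\rho(Z)<\infty$, then $\rho(Z)$ has an optimal solution $x^Z=\frac1q\mathbf 1_B$, where $q$ is a positive integer coprime to $|B|$, with the following property. If $x\in Q$ has zero set exactly $Z$, then every row tight at $x$ is tight at $x^Z$.*

*Proof.* Let $L$ be the ordered set of lifted columns outside $Z$. A *trace* is the intersection of a lifted row with $L$. Call a trace *extreme* if it is inclusion-minimal (covering) or inclusion-maximal (packing). Extreme traces are nonempty intervals of $L$, and none contains another. For $j\in L$ define $\varphi(j)$ as follows.

- Covering: $\varphi(j)$ is the last element of the first extreme trace lying entirely to the right of $j$.
- Packing: $\varphi(j)$ is the first element of $L$ after the last extreme trace containing $j$.

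The map $\varphi$ is nondecreasing, commutes with translation by $n$, and satisfies $\varphi(j)>j$. No extreme trace contains both $j$ and $\varphi(j)$, and none lies strictly between them. In each case, one of these statements is immediate from the definition, and the other holds because extreme traces are not nested.

Let $B$ be a cycle of $\varphi$ modulo $n$. Lift it to a sequence $(j_i)_{i\in\mathbb Z}$ with $j_{i+1}=\varphi(j_i)$ and $j_{i+|B|}=j_i+qn$. Every extreme trace contains exactly one $j_i$. The full lift of $B$ is the disjoint union of $q$ translates of this sequence. So $x^Z=\frac1q\mathbf 1_B$ has sum 1 on every extreme trace, and it lies in $Q$.

On the lift of $B$, the map $\varphi$ is an increasing bijection. As in Lemma 2, it is a shift by $q$ places, and $\gcd(|B|,q)=1$.

Consider the $|B|$ traces that define $\varphi(j_0),\dots,\varphi(j_{|B|-1})$. For covering, they are disjoint subsets of $(j_0,j_0+qn]$. For packing, they cover $L\cap[j_0,j_0+qn)$. Hence $\varepsilon q\,u(x)\ge\varepsilon|B|$ for every $x\in Q$ vanishing on $Z$, which proves optimality.

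Finally, if $x\in Q$ has zero set exactly $Z$, then any row tight at $x$ has an extreme trace. ∎

Let $W$ be critical, with $\rho(W)=s/p$ in lowest terms. A circuit given by Lemma 3 for $Z=W$ has a set $W'\subseteq W$ with $\varepsilon\rho(W')\ge\varepsilon\rho(W)$. Criticality forces $W'=W$. By Lemma 2, its other parameters are $s$ and $p$. We call a circuit with these parameters $W,s,p$ a *circuit of $W$*. By (3), the set
$$\Phi=\{x\in Q:\ x(W)=\varepsilon(s-pu)\}$$
is the face of $Q$ on which the edges $T\cup U$ of any circuit of $W$ are tight. It contains all optimal solutions for $\rho(W)$.

**Lemma 5.** *Let $W$ be critical.*

*(i) For $j\in W$, the point $x^{W-j}$ lies in $\Phi$, and its $j$-th coordinate is positive.*

*(ii) The columns that vanish on all of $\Phi$ are exactly those of $O(W)$, and $\min_\Phi\varepsilon u=\varepsilon\rho(O(W))$.*

*Proof.* (i) Write $x^{W-j}=\frac1q\mathbf 1_B$. Criticality and (3) give
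$$0<\varepsilon(sq-p|B|)\le|B\cap W|\le1.$$
These are integers, so both weak inequalities are equalities.

(ii) A column vanishing on $\Phi$ lies outside $W$ by (i), and hence lies in $O(W)$. Conversely, each $j\in O(W)$ belongs to the set $U$ of some circuit of $W$, by Lemma 3. So it vanishes on $\Phi$.

A relative interior point of $\Phi$ therefore has zero set exactly $O(W)$. By Lemma 4, every constraint tight there is tight at $x^{O(W)}$. So $x^{O(W)}\in\Phi$, which gives the minimum. ∎

The next construction is a version of the "essential bullets" of [1, 6].

**Lemma 6.** *Let $\Gamma$ be a circuit with $p\ge1$, and let $\bar x\in\alpha Q$ be a nonzero point at which $T\cup U$ is tight. For $R=(l,h]\in T$, walk from node $l$ along column edges in direction $-\varepsilon$. Let $b(R)$ be the first column met on which $\bar x$ is positive. Then*
$$x^\circ=\frac1p\sum_{R\in T}e_{b(R)}\in Q.$$
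*In particular, if no $b(R)$ lies in $W$, then $\rho(W)=s/p$.*

*Proof.* Let $y$ be the potential of $\bar x$. Let $M$ be the multiset of values $y(l)$ over all lifts $(l,h]$ of rows of $T$.

Suppose $\xi$ is not a value of $y$. Then $y(j-1)<\xi<y(j)$ for some lifted column $j$, and $j\notin U$. The lifted rows of $T$ containing $j$ are those with $y(l)<\xi<y(l)+\alpha$. So by (2), the number $N(\xi)$ of points of $M$ in $(\xi-\alpha,\xi)$ satisfies $\varepsilon N(\xi)\ge\varepsilon p$.

Choose $\delta>0$ smaller than all positive coordinates of $\bar x$. Let $R'=(l',h']$ be any lifted row, and put $\xi=y(h')+\varepsilon\delta$, which is not a value of $y$. For a lifted $R=(l,h]\in T$, we have $b(R)\in R'$ exactly when $y(l')<y(l)-\varepsilon\delta<y(h')$. Thus $p\,x^\circ(R')$ counts the points of $M$ in $(\xi-\bar x(R'),\xi)$. Since $\varepsilon\bar x(R')\ge\varepsilon\alpha$,
$$\varepsilon p\,x^\circ(R')\ge\varepsilon N(\xi)\ge\varepsilon p.$$
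So $x^\circ\in Q$. The last claim follows from $u(x^\circ)=s/p$ and (3). ∎

## 4. Proof of Theorem 1

### Sufficiency

Let $W$ be critical with $r\ne0$. By (3), $x(W)\ge r-pt$ on $\alpha Q$, with equality exactly on $\alpha\Phi$. By (4), $I(W)$ is valid for $P_\alpha$. It is not valid for $\alpha Q$, since the point $\alpha x^W$ has $x(W)=0$ and $t=r/p<1$.

By Lemma 1, the face defined by $I(W)$ contains
$$F_0=\alpha\Phi\cap\{t=0\}\qquad\text{and}\qquad F_1=\alpha Q\cap\{t=1,\ x(W)=0\}.$$
The polyhedron $\alpha Q\cap\{x(W)=0\}$ has dimension $n-|W|$. On it, $u$ ranges over $[\alpha\rho(W),\infty)$ for covering and over $[0,\alpha\rho(W)]$ for packing. Since $\rho(W)\ge1$ and $r\neq 0$, the value $\beta+\varepsilon$ is interior to this range. Hence $\dim F_1=n-|W|-1$.

This settles $W=\emptyset$. Otherwise it suffices to show that the projection of $F_0$ to $\mathbb R^W$ spans $\mathbb R^W$ linearly.

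Suppose (b) holds. For $j\in W$, the segment from $\alpha x^W$ to $\alpha x^{W-j}$ lies in $\alpha\Phi$ and meets $\{t=0\}$. The point where it does so projects to $re_j$.

Suppose (a) holds. The projection $K$ of $\alpha\Phi$ to $\mathbb R^W$ is convex and contains $0$. It is full-dimensional by Lemma 5(i). By Lemma 5(ii), $\alpha\Phi$ has a point with $t<0$, that is, with $x(W)>r$. So $K\cap\{x(W)=r\}$ has dimension $|W|-1$. This set is the projection of $F_0$, and it spans $\mathbb R^W$ because $r>0$.

Thus $I(W)$ defines a nontrivial facet. The facet determines $W$: since $W\ne\mathbb Z_n$, it is the set of coordinates where the inner normal $\mathbf 1_W+\varepsilon r\mathbf 1$ is not minimal.

### The minor

By Lemma 4, $x^W=\frac1p\mathbf 1_B$ with $|B|=s$. Take a circuit of $W$. Since $x^W\in\Phi$, the set $B$ avoids $W\cup U$, and each row of $T$ contains exactly $p$ elements of $B$.

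Successive rows of the circuit therefore meet $B$ in successive blocks of $p$ elements. As $\gcd(s,p)=1$, these blocks are all $s$ circular intervals of length $p$ in $B$. Every other row meets $B$ in an interval with at least $p$ elements (covering) or at most $p$ elements (packing), so it is redundant. The statement about column coverage is (2).

### Necessity

Let $F$ be a nontrivial facet, defined by $g\ge0$ with $g$ integral.

Suppose first that $u$ is constant on $F$. Then $F$ is the face minimizing $\varepsilon u$, since the opposite bound either does not exist or is attained only at $0$. By Lemma 1, its inequality is $\varepsilon u\ge\lceil\varepsilon\alpha\rho(\emptyset)\rceil$. Nontriviality gives $\alpha\rho(\emptyset)\notin\mathbb Z$. So $F$ is defined by $I(\emptyset)$, and (b) holds vacuously.

Otherwise $F$ meets two consecutive integer levels of $u$. Name them $\beta$ and $\beta+\varepsilon$, and note that $\beta\ge1$. Put $t=\varepsilon(u-\beta)$ and $F_i=F\cap\{t=i\}$ for $i=0,1$.

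The set $F_0\cup F_1$ affinely spans $F$. Indeed, either $F=\operatorname{conv}(F_0\cup F_1)$, or one of the two levels meets the relative interior of $F$. As $F$ is nontrivial, it follows that *no edge is tight on both $F_0$ and $F_1$*.

**Step 1: $F$ comes from a circuit.** By Lemma 1,
$$g=\sum\pi^0_e\sigma_e+q_0t=\sum\pi^1_e\sigma_e+q_1(1-t),\qquad \pi^0,\pi^1\ge0.$$
The support of $\pi^i$ is tight on $F_i$, so the two supports are disjoint. Decompose the circulation $\pi^0-\pi^1$ conformally. Some cycle $C$ has both forward and backward edges. Otherwise $\pi^0$ would itself be a circulation, and $g$ would depend only on $u$.

The forward edges of $C$ are tight on $F_0$, and its backward edges are tight on $F_1$. By (1), $\sigma^+-\sigma^-$ is a negative constant on $F_0$ and a positive constant on $F_1$. Hence
$$\sigma^+-\sigma^-=pt-r,\qquad\text{where } p=\varepsilon p_C \text{ and } 0<r<p.$$

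The cycle $C$ contains a row, because the cycle of all column edges is directed. We claim that all its rows are traversed in the same direction.

If not, some rightward row $R=(l,h]$ is followed, after a path of column edges, by a leftward row $R'=(l',h']$. Here $h\ne h'$, since rows are not nested. Suppose $h<h'$. The intervening columns are forward and include $R'\setminus R$, so $x(R')\le x(R)$ on $F_0$. The forward one of the two rows is $R$ for covering and $R'$ for packing. In either case, its tightness forces the other row to be tight on $F_0$. But that row is also tight on $F_1$, a contradiction. The case $h>h'$ is symmetric, with $F_0$ and $F_1$ exchanged.

Let $\Gamma$ be $C$, reversed if $\varepsilon=-1$. It has winding number $p>0$. If its rows were leftward, then $\Gamma$ would pass over a column of such a row at least once leftward and at most once rightward, giving $p\le0$. So $\Gamma$ is a circuit.

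Its set $W$ consists of the backward edges of $C$, and $\emptyset\ne W\ne\mathbb Z_n$. By (3), $\alpha s=p\beta+\varepsilon r$. The inequality $x(W)\ge r(1-t)$ is valid by (4) and tight on $F_0\cup F_1$, so it defines $F$. Also $0<\rho(Z)<\infty$ for all $Z\subseteq W$, since $F_1\ne\emptyset$ and $W\ne\mathbb Z_n$.

**Step 2: a separation property.** Fix $\bar x$ in the relative interior of $F_0$, with potential $y$. From now on, "tight" means tight at $\bar x$, or equivalently on all of $F_0$. No column of $W$ is tight. Deleting the edges $W$ splits $\Gamma$ into $|W|$ paths of tight edges, some possibly single nodes.

> $(*)$ No walk of tight edges joins two different paths of $\Gamma-W$.

Such a walk, together with part of $\Gamma$, would form a closed walk whose nontight edges make up a set $X$ with $\emptyset\ne X\subsetneq W$. By (1), $x(X)$ would equal a constant $c$ on $F_0$. Then $x(X)=c(1-t)$ would hold on $F_0\cup F_1$, hence on $F$. This equation is not a multiple of $x(W)=r(1-t)$, because its coefficients are not constant on $W$. This contradicts $\dim F=n-1$ and proves $(*)$.

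**Step 3, case A: some tight closed walk has nonzero winding number.** Put $d=\gcd(\alpha,\beta)$, which divides $r$. We first show that $r=d$.

Along an infinite lift of this walk, $y$ changes in steps $0$ and $\pm\alpha$ and is unbounded in both directions. So it takes every value of some coset $y_0+\alpha\mathbb Z$. Translating by multiples of $n$, we see that every value in $y_0+d\mathbb Z$ is taken at a lifted node of the walk. Since $y$ is nondecreasing, this has two consequences.

- All nodes with potential $y_0$ modulo $d$ are connected by tight edges, because nodes of equal potential are joined by tight columns.
- No column has a point of $y_0+d\mathbb Z$ strictly between the potentials of its ends.

Now follow $y$ modulo $d$ around $\Gamma$. It is constant on each path of $\Gamma-W$. On the edges of $W$ it moves in direction $-\varepsilon$, by a total of $\bar x(W)=r$, and it never skips $y_0$. So exactly $r/d$ paths have potential $y_0$ modulo $d$. By $(*)$, $r=d$.

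Let $Z\subseteq W$ satisfy $\varepsilon\alpha\rho(Z)>\varepsilon\beta$. The set $Z=W$ does so, by (3). Lemma 3 gives a circuit with parameters $W'\subseteq Z$ and $s'/p'=\rho(Z)$. The number $r'=\varepsilon(\alpha s'-p'\beta)$ is a positive multiple of $d$. So (3) gives
$$d\le r'\le\bar x(W')\le\bar x(W)=d.$$
Hence $W'=Z=W$ and $r'=r$. This shows that $W$ is critical and that $\varepsilon\alpha\rho(W-j)\le\varepsilon\beta$ for all $j\in W$.

The inequality $x(W)\ge r-p't$ is valid on $\alpha Q$. Evaluating it on $F_1$ gives $p'\ge r$, and $p'=r$ would make $F$ trivial. So $\alpha s'=p'\beta+\varepsilon r$ with $0<r<p'$, and $s'/p'=\rho(W)$ is in lowest terms by Lemma 2. Thus $F$ is defined by $I(W)$, and (b) holds.

**Step 3, case B: every tight closed walk has winding number zero.** Apply Lemma 6 to $\Gamma$ and $\bar x$.

Suppose that $b(R)\in W$ for some $R=(l,h]\in T$. Let $v$ be the node from which $\Gamma$ traverses $b(R)$. By the definition of $b(R)$, the nodes $l$ and $v$ are joined by tight columns. By $(*)$, they lie on the same path of $\Gamma-W$, and this path ends at $v$. Follow it from $l$ to $v$, starting with $R$, and return along the tight columns. This is a tight closed walk with a positive net number of rows. By (1) its winding number is nonzero, a contradiction.

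So Lemma 6 gives $\rho(W)=s/p$, which is in lowest terms by Lemma 2.

Suppose $Z\subseteq W$ has $\rho(Z)=s/p$. Lemmas 2 and 3 give a circuit with the same $s,p$ and a set $W'\subseteq Z$. Then $\bar x(W')\ge r=\bar x(W)$, so $Z=W$. Hence $W$ is critical, and $F$ is defined by $I(W)$.

Let $G$ be the face of $\alpha Q$ containing $\bar x$ in its relative interior. Then $G\subseteq\alpha\Phi$. If $u$ were constant on $G$, then $u-\beta$ would be a linear combination of tight slacks. Decomposing the corresponding circulation would give a tight cycle with nonzero winding number. So $u$ is not constant on $G$, and $G$ has a point with $t<0$. Lemma 5(ii) now gives (a). ∎

## 5. Proof of Theorem 2

Let $A=C_n^k$. Summing all rows shows that $\rho(\emptyset)=n/k$. The cycles in the theorem are the circuits with $U=\emptyset$ and $W\neq\emptyset$.

**Critical sets come from such circuits.** Let $W\ne\emptyset$ be critical, and let $\Gamma$ be a circuit of $W$. Take $\bar x$ in the relative interior of $\Phi$. Mark a node $v$ if $\bar x$ vanishes on the column between $v$ and $v+\varepsilon$. Then:

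- The initial node in $\Gamma$ of an edge of $U$ is marked.
- The terminal node in $\Gamma$ of an edge of $W$ is unmarked, by Lemma 5.
- If $R=(l,h]\in T$ and $h$ is marked, then $l$ is marked. Indeed, the slack of the shifted row $R+\varepsilon$ is minus the value of $\bar x$ on the column between $l$ and $l+\varepsilon$.

Walking back along $\Gamma$ from an edge of $U$ to the preceding edge of $W$ would give a contradiction. So $U=\emptyset$. It follows that $|W|=\varepsilon(sk-pn)$ and $\frac1k\mathbf 1\in\Phi$. By Lemma 5, $O(W)=\emptyset$.

**Such circuits give critical sets.** Take a circuit with $U=\emptyset$, $W\ne\emptyset$ and $p\ge1$. Apply Lemma 6 with $\bar x=\frac\alpha k\mathbf 1$. For $R=(l,h]\in T$, the column $b(R)$ joins $l$ and $l-\varepsilon$. It is not in $W$, because the circuit leaves $l$ only once. So $\rho(W)=s/p\ne n/k$.

A minimal $Z\subseteq W$ with $\rho(Z)=s/p$ is nonempty and critical. By the first part and Lemma 2, $|Z|=\varepsilon(sk-pn)=|W|$. Hence $W$ is critical.

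**The criterion.** We have
$$\alpha|W|-rk=\varepsilon p(\beta k-\alpha n).$$
If this number is positive, then (a) holds. If it is negative, then (a) fails, and (b) fails by monotonicity of $\varepsilon\rho$.

Suppose it is zero, and put $c=\gcd(n,k)$. A point of $Q$ with $u=n/k$ has all rows tight, so it is constant on residue classes modulo $c$. Each class is the support of one such point. Thus (b) says that, for each $j\in W$, some class avoids $W-j$.

By (2), every class contains exactly $|W|/c$ elements of $W$. So (b) is equivalent to $|W|=c$. Since here $r=\alpha|W|/k$ and $\gcd(\alpha,\beta)=\alpha c/k$, this means $r=\gcd(\alpha,\beta)$. ∎

## 6. Proof of Theorem 3

In this section $\alpha=1$.

### Upper bound

Fix an integer $\beta$ with $\beta\ge 1$ and $\beta+\varepsilon\ge1$, and put $t=\varepsilon(u-\beta)$. For a reduced fraction $f=r/p\in[0,1]$, put $s=p\beta+\varepsilon r$. An *$f$-cut* is an inequality $w\cdot x\ge r(1-t)$ with $w\in\mathbb Z_+^n$, for which there is a nonnegative integer vector $\pi$ on the rows with
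$$\sum_R\pi_R=s,\qquad \varepsilon(\pi A-p\mathbf 1)\le w.$$
These conditions imply $w\cdot x\ge r-pt$ on $Q$. In particular, all 0-cuts and 1-cuts are valid for $Q$. By Theorem 1 and (2), every nontrivial facet is an $r/p$-cut for some such $\beta$, with $p\le s\le n$.

**Lemma 7.** *Let $f=r/p$ and $f'=r'/p'$ be reduced fractions in $[0,1]$ with $|f-f'|\le1/p$. If all $f'$-cuts are valid for $Q^{(i)}$, then all $f$-cuts are valid for $Q^{(i+4)}$.*

*Proof.* We may assume $0<r<p$. Take an $f$-cut with data $w,\pi$, and put $g=w\cdot x-r(1-t)$. We first show that $g\ge-2$ on $Q^{(i)}$. By (4), only points with $0<t<1$ matter.

Put $s'=p'\beta+\varepsilon r'$ and $\kappa=s'/s$. We round $\kappa\pi$ by systematic sampling. On the circle $\mathbb R/s'\mathbb Z$, place consecutive half-open arcs of lengths $\kappa\pi_R$, in the cyclic order of the rows. Shift the $s'$ integer points by a common uniform random amount. Let $\pi'_R$ count the points in the arc of $R$.

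The rows containing a column $j$ are cyclically consecutive. Hence $(\pi'A)_j$ has mean $\kappa(\pi A)_j$ and always equals the floor or ceiling of this mean. The vector $w'=(\varepsilon(\pi'A-p'\mathbf 1))^+$ defines an $f'$-cut. The positive part is affine between consecutive integers, so
$$\mathbb E\,w'=\big(\varepsilon(\kappa\pi A-p'\mathbf 1)\big)^+\le\kappa\,(w+\Delta^+\mathbf 1),\qquad \Delta:=\varepsilon\Big(p-\frac{p'}\kappa\Big)=\frac{p(f'-f)}{\beta+\varepsilon f'}.$$
Also $r'/\kappa=r+\beta\Delta$. Averaging the $f'$-cuts at a point of $Q^{(i)}$ with $0<t<1$ therefore gives
$$g\ \ge\ \beta\Delta(1-t)-\Delta^+u\ \ge\ -|\Delta|\max(\beta,u)\ \ge\ -2.$$
The last step uses $p|f-f'|\le1$, and that $\beta$, $u$ and $\beta+\varepsilon f'$ lie between the same two consecutive positive integers.

Now suppose $g+c\ge0$ on some closure $K$ of $Q$, where $c\ge1$ is an integer. On $Q$ we have $g+(p-r)t\ge0$ and $g+r(1-t)\ge0$. On $K$, therefore,
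$$(p-r)(g+c+t)=(p-r-1)(g+c)+[g+(p-r)t]+c\ \ge\ c>0.$$
So $g+c+t\ge1$ on $K'$. On $K'$ we then have
$$(r+1)(g+c)=r(g+c+t-1)+[g+r(1-t)]+c\ \ge\ c>0.$$
So $g+c\ge1$ on $K''$. Apply this with $c=2$ and then with $c=1$. ∎

Let $f=r/p$ with $p\ge2$. Let $f''$ be its last continued-fraction convergent with denominator at most $\sqrt p$. Let $f'=r'/p'$ be the next convergent. Then
$$|f''-f'|\le1/p',\qquad |f'-f|\le1/p'^2<1/p.$$
By Lemma 7, eight rounds take us from all $f''$-cuts to all $f$-cuts. After at most $\log_2\log_2p+1$ such reductions the denominator is 1. This proves the upper bound.

### Lower bound

We follow the method of Chvátal, Cook and Hartmann [13] and exhibit points that survive successive closures. Diophantine approximation is also used for rank bounds in [14].

Let $a_0=0$, $a_1=1,\dots$ be the Fibonacci numbers. For large $N$ put $r=a_{N-1}$, $p=a_N$ and $f=r/p\in[\frac12,\frac23]$. For all integers $q,q'$ with $1\le q<p$,
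$$|qf-q'|\ge\frac1{3q}.\tag{5}$$
Indeed, if $a_i\le q<a_{i+1}$, the best approximation property of convergents gives $|qf-q'|\ge|a_if-a_{i-1}|=a_{N-i}/a_N$. Moreover, $a_N=a_{i+1}a_{N-i}+a_ia_{N-i-1}\le3a_ia_{N-i}$.

Set
$$k=2p+\varepsilon,\qquad\beta=2k+1,\qquad s=p\beta+\varepsilon r,\qquad n=2s,\qquad A=C_n^k,$$
and put $t=\varepsilon(u-\beta)$. For covering, $A$ is the closed neighborhood matrix of the $p$-th power of the $n$-cycle. For packing, it is the maximal-clique matrix of the $(k-1)$-th power, because $n\ge3k$.

Let $W$ be the set of odd columns. The $s$ rows containing exactly $p$ even columns sum to $p\mathbf 1+\varepsilon\mathbf 1_W$. So $x(W)\ge r-pt$ on $Q$. Equality holds at the following two points of $Q$:
$$x^\circ=\tfrac1p(\mathbf 1-\mathbf 1_W),\qquad z=\tfrac1k\mathbf 1.$$
Their levels are $t(x^\circ)=f$ and $t(z)=f-s/(pk)\le-1$.

Define a path $\gamma:[-1,2]\to Q$ with $t(\gamma(\tau))=\tau$ as follows. For $\tau\le f$, take $\gamma(\tau)$ on the segment from $z$ to $x^\circ$. For $\tau\ge f$, take $\gamma(\tau)=\frac{\beta+\varepsilon\tau}{\beta+\varepsilon f}\,x^\circ$.

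By Lemma 1, $\gamma(0)$ and $\gamma(1)$ lie in $P_1$. The inequality $x(W)\ge r(1-t)$ is valid for $P_1$ by (4). It is tight at $\gamma(0)$ and $\gamma(1)$, and violated at $x^\circ$. Put
$$m=\tfrac12(\gamma(0)+\gamma(1)),\qquad m_\lambda=m+\lambda(x^\circ-m).$$
Then $m_\lambda\notin P_1$ for every $\lambda>0$.

**Lemma 8.** *If $5/p\le\lambda\le1$ and $m_\lambda\in Q^{(i)}$, then $m_{\lambda^2/128}\in Q^{(i+1)}$.*

*Proof.* The new point lies in $Q^{(i)}$ by convexity. Let $g$ be integral with $g>-1$ on $Q^{(i)}$, so that $g\ge0$ on $P_1$. Put $\eta=g(m)\ge0$ and $\nu=-g(x^\circ)$. We must show that $\frac{\lambda^2}{128}(\eta+\nu)\le\eta$. We may assume $\nu>0$. From $g(m_\lambda)>-1$ we get
$$\eta+\nu<(1+\eta)/\lambda.\tag{6}$$
If $\eta\ge\lambda/100$, then $\frac{\lambda^2}{128}(\eta+\nu)<\frac{\lambda(1+\eta)}{128}\le\frac{101}{128}\eta$, as required.

Suppose instead that $\eta<\lambda/100$. By Lemma 1 there are integers $q_0,q_1$ such that $g+q_0t$ and $g+q_1(1-t)$ are nonnegative on $Q$. Along $\gamma$, the first function is affine on $[-1,f]$ and at most $2\eta$ at $0$. The second is affine on $[f,2]$ and at most $2\eta$ at $1$. Nonnegativity at $-1$ and at $2$, respectively, shows that both are at most $4\eta$ at $f$:
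$$0\le q_0f-\nu\le4\eta,\qquad 0\le q_1(1-f)-\nu\le4\eta.$$
So $q=q_0+q_1$ is positive, and
$$|qf-q_1|\le4\eta,\qquad qf(1-f)\le\nu+4\eta<1.05/\lambda,$$
where the last step uses (6). Since $f(1-f)\ge2/9$, we get $q<5/\lambda\le p$. Now (5) gives $4\eta\ge1/(3q)>\lambda/15$, contradicting $\eta<\lambda/100$. ∎

Put $\lambda_i=128^{1-2^i}$. Then $m_{\lambda_0}=x^\circ\in Q$ and $\lambda_{i+1}=\lambda_i^2/128$. By Lemma 8, $m_{\lambda_i}\in Q^{(i)}\setminus P_1$ whenever $128^{2^i}\le p$. So the rank exceeds $\log_2\log_{128}p$. For large $N$ we have $n\le p^3$, and the rank is then at least $\log_2\log_2n-5$. ∎

## 7. Nonconstant right-hand sides

Now let $P$ be the integer hull of $\{x\ge0:Ax\ge b\}$, where $b$ is any nonnegative integer vector and rows may be nested. Use $\varepsilon=1$ and $\sigma_R=x(R)-b_R$. Lemma 1 still holds, with the same proof.

By [1, §4], every nontrivial facet of $P$ has the form $\sigma^-\ge r(1-t)$ for a simple cycle of $D$. Here $t=u-\beta$ for an integer $\beta$, and $\sigma^+-\sigma^-=pt-r$ with $0<r<p$. Given such a cycle, put
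$$F_0=P\cap\{t=0,\ \sigma^+=0\},\qquad F_1=P\cap\{t=1,\ \sigma^-=0\}.$$
By Lemma 1, both sets are given by difference constraints on the potential. Let $H_i$ be the spanning subgraph of $D$ formed by the edges tight on $F_i$. Write $c(H)$ for the number of connected components of $H$, ignoring directions.

**Proposition 9.** *The inequality $\sigma^-\ge r(1-t)$ defines a facet on which $u$ is nonconstant if and only if $F_0$ and $F_1$ are nonempty and*
$$c(H_0)+c(H_1)-c(H_0\cup H_1)=n-1.$$

*Proof.* The inequality is strict at all integer levels other than $t=0$ and $t=1$. So its face is $\operatorname{conv}(F_0\cup F_1)$, and $u$ is nonconstant on it exactly when both sets are nonempty.

In that case, the direction space of $F_i$ consists of the periodic changes of potential that are constant on the components of $H_i$, modulo constants. It has dimension $c(H_i)-1$. The two spaces intersect in dimension $c(H_0\cup H_1)-1$. The change of level adds one dimension, so the face has dimension $c(H_0)+c(H_1)-c(H_0\cup H_1)$. ∎
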